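\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1} \partial \overline{\partial}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\tr}[2]{\mathrm{tr}_{#1}{#2}}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[An Aubin-Yau estimate for $(n-1)$-plurisubharmonic functions]
{An Aubin-Yau estimate and the Monge-Amp\`ere equation for $(n-1)$-plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Tosatti-Weinkove that the Monge-Amp\`ere equation for $(n-1)$-plurisubharmonic functions is uniquely solvable on every compact Hermitian manifold. One application of the maximum principle, to the smooth function $e^{-Au}(\Delta u+\frac{A}{2}|\de u|^2+N)$, bounds the Laplacian and the gradient together, and the $L^\infty$ bound follows from this estimate. No Liouville theorem, blow-up argument or stability estimate is needed.
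\end{abstract}
\maketitle

\section{Introduction}

A basic step in Yau's solution \cite{Ya} of the complex Monge-Amp\`ere equation $(\omega+\ddbar u)^n=e^F\omega^n$ on a compact K\"ahler manifold $(M,\omega)$ is the Aubin-Yau estimate \cite{Au, Ya}
\begin{equation}\label{ay}
n+\Delta u\leq Ce^{A(u-\inf_M u)},
\end{equation}
which requires no prior information about $u$. Both the estimate and the existence theorem have been extended to Hermitian metrics \cite{Ch, GL, TW1, TW2}.

This paper concerns the analogous equation for $(n-1,n-1)$ forms. Throughout, $M$ is a compact connected complex manifold of dimension $n\geq 2$. We give a new proof of the following result, which is Theorem 1.1 of \cite{TW4}.

\begin{theorem}[Tosatti-Weinkove]\label{mainthm}
Given Hermitian metrics $\omega_0$ and $\omega$ on $M$ and $F\in C^\infty(M,\mathbb{R})$, there is exactly one pair $(u,b)\in C^\infty(M,\mathbb{R})\times\mathbb{R}$ satisfying
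\begin{equation}\label{ma}
\det\left(\omega_0^{n-1}+\ddbar u\wedge\omega^{n-2}\right)=e^{F+b}\det\left(\omega^{n-1}\right)
\end{equation}
and
$$\omega_0^{n-1}+\ddbar u\wedge\omega^{n-2}>0,\qquad \sup_M u=0.$$
\end{theorem}

Equation \eqref{ma} goes back to Fu-Wang-Wu \cite{FWW1, FWW2}, who solved it when $\omega$ is K\"ahler with nonnegative orthogonal bisectional curvature. Tosatti-Weinkove treated all K\"ahler metrics in \cite{TW3} and all Hermitian metrics in \cite{TW4}, where they deduced Gauduchon's conjecture for Astheno-K\"ahler manifolds. The full conjecture was later proved in \cite{STW} by means of an equation with gradient terms, which we do not consider here.

The proof in \cite{TW4} has three main parts. The first is an $L^\infty$ bound, by Moser iteration. The second is an estimate $\Delta u\leq C(1+\sup_M|\de u|^2)$ of Hou-Ma-Wu type \cite{HMW}, obtained by studying the largest eigenvalue of the complex Hessian in two separate cases. The third is a gradient bound, by blowing up and applying a Liouville theorem \cite{TW3} modeled on that of Dinew-Ko{\l}odziej \cite{DK}. Sz\'ekelyhidi \cite{Sz} carried out this scheme for a large class of equations, with the Alexandrov-Bakelman-Pucci principle in the first part. Recently Guo-Song \cite{GS} replaced the third part by a stability estimate, proved with an auxiliary Monge-Amp\`ere equation, and a comparison with nearby smooth functions. On Hermitian manifolds they still use a separate $L^\infty$ bound and the second order estimate of \cite{Sz}. For complex Hessian equations on K\"ahler manifolds, Chu-Liu \cite{CL} and Huang-Zhang-Zhang \cite{HZZ} also use stability to avoid the Liouville theorem.

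We replace all three parts by a direct analogue of \eqref{ay}, namely
\begin{equation}\label{new}
\Delta u+|\de u|_g^2\leq Ce^{A(u-\inf_M u)},
\end{equation}
with $A$ and $C$ independent of $u$ (Theorem \ref{theoremC2} below). Because it includes the gradient, \eqref{new} gives the $L^\infty$ bound in a few lines. The only analytic results we quote are linear elliptic theory and the Evans-Krylov theorem, which the earlier proofs use as well.

To prove \eqref{new} we apply the maximum principle to
\begin{equation}\label{test}
e^{-Au}\left(\Delta u+\frac{A}{2}|\de u|^2_g+N\right)
\end{equation}
for large constants $A$ and $N$. The coefficient $A/2$ is the point of the argument. The Aubin-Yau calculation for $e^{-Au}\Delta u$ leaves one uncontrolled term $A^2E$, where $E$ has no sign and is defined in \eqref{defE}. The calculation for $e^{-Au}|\de u|_g^2$ leaves the term $-2AE$. In \eqref{test} the two cancel exactly.

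Several ingredients are borrowed. Absorbing torsion by completing a square is familiar from the Hermitian Monge-Amp\`ere equation \cite{Ch, GL, TW1}. Lemma \ref{lemmaK} is a version of the calculation in B{\l}ocki's gradient estimate \cite{Bl}; see Phong-Sturm \cite{PS} for pointwise gradient bounds of the shape \eqref{new} for the usual Monge-Amp\`ere equation. Gradient terms appear in the second order test functions of \cite{CW, HMW}, and S. Chen \cite{Che} used a sum of the Laplacian and the squared gradient to bound both at once for equations from conformal geometry. The idea of deducing the $L^\infty$ bound from an estimate like \eqref{ay} is in \cite{Ya, TW1}. To our knowledge, the cancellation in \eqref{test} and the resulting proof of \eqref{new} are new.

Section \ref{sectionsecond} contains the proof of \eqref{new}, and Section \ref{sectionzero} derives the $L^\infty$ bound from it. Theorem \ref{mainthm} is proved in Section \ref{sectionproof}.

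\section{Second order estimate}\label{sectionsecond}

We begin by rewriting \eqref{ma} in terms of $(1,1)$ forms, as in \cite{TW3, TW4} but with a different normalization. Write $\omega=\sqrt{-1}g_{i\ov{j}}dz^i\wedge d\ov{z}^j$, $\Delta u=g^{i\ov{j}}u_{i\ov{j}}$ and $|\de u|^2_g=g^{i\ov{j}}u_iu_{\ov{j}}$, and let $*$ be the Hodge star of $\omega$. A positive $(n-1,n-1)$ form $\Psi$ equals $\chi^{n-1}$ for a unique positive $(1,1)$ form $\chi$, and by definition $\det\Psi=(\det\chi)^{n-1}$. Diagonalizing at a point, one sees that a real $(n-1,n-1)$ form $\Psi$ is positive if and only if $*\Psi$ is, and that
$$\frac{\det\Psi}{\det(\omega^{n-1})}=\frac{(*\Psi)^n}{((n-1)!\,\omega)^n},\qquad
*(\eta\wedge\omega^{n-2})=(n-2)!\left((\tr{\omega}{\eta})\omega-\eta\right)$$
for $\Psi>0$ and any real $(1,1)$ form $\eta$. Hence $\omega_h=\frac{1}{(n-2)!}*\omega_0^{n-1}$ is the form of a Hermitian metric $h$, and \eqref{ma} with its positivity condition is equivalent to
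\begin{equation}\label{eq}
\ti{g}_{i\ov{j}}:=h_{i\ov{j}}+(\Delta u)g_{i\ov{j}}-u_{i\ov{j}}>0,\qquad \log\frac{\det\ti{g}}{\det g}=f,
\end{equation}
for $f=F+b+n\log(n-1)$.

In this section and the next, $u$ is a smooth solution of \eqref{eq} for an arbitrary smooth function $f$. A constant is \emph{uniform} if it depends only on $M$, $g$, $h$ and an upper bound for $\|f\|_{C^2(M,g)}$.

\begin{theorem}\label{theoremC2}
There are uniform constants $A$ and $C$ such that, on $M$,
$$\tr{g}{\ti{g}}+|\de u|^2_g\leq Ce^{A(u-\inf_M u)}.$$
\end{theorem}

Below, $C$ and the constants implied by $O(\cdot)$ are uniform. Until the parameters $A,N>0$ are fixed at the end of the proof, these constants do not depend on $A$ or $N$. Set
$$S=\Delta u,\qquad K=|\de u|_g^2,\qquad \sigma=\tr{g}{\ti{g}}=(n-1)S+\tr{g}{h},\qquad \cF=\tr{\ti{g}}{g}.$$
By \eqref{eq} and the arithmetic-geometric means inequality, $\sigma\geq C^{-1}$ and $\cF\geq C^{-1}$. It follows that $S$ and $u_{i\ov{j}}$ are $O(\sigma)$.

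We compute at an arbitrary point, in coordinates for which $g_{i\ov{j}}=\delta_{ij}$ and $\ti{g}_{i\ov{j}}=\lambda_i\delta_{ij}$ there. In these coordinates all sums are written explicitly. We have
\begin{equation}\label{mu}
u_{i\ov{j}}=\mu_i\delta_{ij}+h_{i\ov{j}},\qquad\textrm{where } \mu_i:=S-\lambda_i.
\end{equation}
The linearization of \eqref{eq} is the elliptic operator $Lv=\ti{g}^{i\ov{j}}((\Delta v)g_{i\ov{j}}-v_{i\ov{j}})$. At our point,
$$Lv=\sum_k\Theta_kv_{k\ov{k}},\qquad \Theta_k=\sum_{i\,:\,i\neq k}\frac{1}{\lambda_i},\qquad \sum_k\Theta_k=(n-1)\cF.$$
If $c_0>0$ is a uniform constant with $h\geq c_0g$, then
\begin{equation}\label{Lu}
-Lu=\tr{\ti{g}}{h}-n\geq c_0\cF-n.
\end{equation}
Define
\begin{equation}\label{defE}
P=\sum_k\Theta_k|u_k|^2,\qquad E=\sum_k\Theta_k\mu_k|u_k|^2,\qquad H=\sum_k\Theta_k\mu_k^2.
\end{equation}
For a real function $v$, the product rule gives
\begin{equation}\label{LA}
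\begin{split}
e^{Au}L(e^{-Au}v)&=L_Av-AvLu,\\
\textrm{where}\quad L_Av&:=Lv-2A\re\sum_k\Theta_kv_ku_{\ov{k}}+A^2Pv.
\end{split}
\end{equation}

Further subscripts denote covariant derivatives for the Chern connection of $g$, taken from left to right. Its torsion is $T^p_{ik}=\Gamma^p_{ik}-\Gamma^p_{ki}$. From $u_{i\ov{j}k}=\de_k\de_i\de_{\ov{j}}u-\sum_p\Gamma^p_{ki}u_{p\ov{j}}$ we get
\begin{equation}\label{comm}
u_{i\ov{j}k}=u_{k\ov{j}i}+\sum_pT^p_{ik}u_{p\ov{j}}.
\end{equation}
We also use that $[\nabla_i,\nabla_{\ov{j}}]$ acts on tensors by contraction with the curvature of $g$.

\begin{lemma}\label{lemmaS}
$L_AS\geq A^2E-H-(n-1)A^2K-CA^2P-C\sigma\cF.$
\end{lemma}

\begin{proof}
Applying $\Delta$ to the equation in \eqref{eq} gives
\begin{equation}\label{twice}
\sum_{i,k}\frac{\ti{g}_{i\ov{i}k\ov{k}}}{\lambda_i}=\sum_{i,j,k}\frac{|\ti{g}_{i\ov{j}k}|^2}{\lambda_i\lambda_j}+\Delta f.
\end{equation}
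Differentiating \eqref{comm} and its conjugate, we find
\[
\begin{split}
u_{i\ov{i}k\ov{k}}&=u_{k\ov{i}i\ov{k}}+\sum_jT^j_{ik}\ov{u_{i\ov{j}k}}+O(\sigma),\\
u_{k\ov{i}\,\ov{k}i}&=u_{k\ov{k}\,\ov{i}i}+\sum_j\ov{T^j_{ik}}u_{k\ov{j}i}+O(\sigma).
\end{split}
\]
Since $u_{k\ov{i}i\ov{k}}=u_{k\ov{i}\,\ov{k}i}+O(\sigma)$ and $u_{k\ov{j}i}=u_{i\ov{j}k}+O(\sigma)$, the definition of $\ti{g}$ yields
$$\sum_k\ti{g}_{i\ov{i}k\ov{k}}=\Delta S-S_{i\ov{i}}-2\re\sum_{j,k}\ov{T^j_{ik}}u_{i\ov{j}k}+O(\sigma).$$
Insert this in \eqref{twice}, substitute $u_{i\ov{j}k}=S_k\delta_{ij}-\ti{g}_{i\ov{j}k}+O(1)$, and complete the square. The last step costs $\sum_{i,j,k}\lambda_j\lambda_i^{-1}|T^j_{ik}|^2=O(\sigma\cF)$. With $X_{ijk}=\ti{g}_{i\ov{j}k}-\lambda_jT^j_{ik}$, the result is
$$LS=\sum_{i,j,k}\frac{|X_{ijk}|^2}{\lambda_i\lambda_j}+2\re\sum_{i,k}\frac{S_k\ov{T^i_{ik}}}{\lambda_i}+O(\sigma\cF).$$
In the first sum we keep only the triples $(i,i,k)$ and $(k,i,i)$ with $i\neq k$, no two of which coincide. As $T^i_{ii}=0$, we obtain
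\begin{equation}\label{LS}
LS\geq\sum_{i\neq k}\frac{J_{ik}}{\lambda_i}-C\sigma\cF,\qquad
J_{ik}:=\frac{|X_{iik}|^2}{\lambda_i}+\frac{|X_{kii}|^2}{\lambda_k}+2\re\big(S_k\ov{T^i_{ik}}\big),
\end{equation}
where the sum is over ordered pairs.

Fix $i\neq k$ and write $\tau=T^i_{ik}=-T^i_{ki}$. Then
$$X_{iik}=S_k-u_{i\ov{i}k}-\lambda_i\tau+O(1),\qquad X_{kii}=-u_{k\ov{i}i}+\lambda_i\tau+O(1).$$
By \eqref{comm} and \eqref{mu} we have $u_{i\ov{i}k}-u_{k\ov{i}i}=\mu_i\tau+O(1)$ and $\mu_i+\lambda_i=\mu_k+\lambda_k$. Therefore
\begin{equation}\label{key}
X_{iik}-X_{kii}=S_k-(\lambda_i+\lambda_k)\tau-\mu_k\tau+O(1).
\end{equation}
Put $w=Au_k-\tau$. Expanding $|X_{iik}-\lambda_iw|^2\geq0$ and $|X_{kii}+\lambda_kw|^2\geq0$, and then using \eqref{key}, we get
\[
\begin{split}
J_{ik}\geq{}&2\re\big((X_{iik}-X_{kii})\ov{w}\big)-(\lambda_i+\lambda_k)|w|^2+2\re(S_k\ov{\tau})\\
\geq{}&2\re\big(S_k\ov{(w+\tau)}\big)-(\lambda_i+\lambda_k)\big(|w+\tau|^2-|\tau|^2\big)-C(1+|\mu_k|)|w|\\
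\geq{}&2A\re(S_ku_{\ov{k}})-A^2(\lambda_i+\lambda_k)|u_k|^2-\mu_k^2-C(1+A^2|u_k|^2).
\end{split}
\]
Dividing by $\lambda_i$ and summing, \eqref{LS} becomes
\[
\begin{split}
LS-2A\re\sum_k\Theta_kS_ku_{\ov{k}}\geq{}&-A^2\sum_k\Theta_k\lambda_k|u_k|^2-(n-1)A^2K\\
&-H-CA^2P-C\sigma\cF.
\end{split}
\]
Add $A^2PS$ to both sides. The lemma follows because $S-\lambda_k=\mu_k$.
\end{proof}

\begin{lemma}\label{lemmaK}
$L_AK\geq-2AE+\frac{1}{2}H-A^2P-C(1+K)\cF.$
\end{lemma}

\begin{proof}
We have $K_k=\sum_p(u_{pk}u_{\ov{p}}+u_pu_{k\ov{p}})$. Differentiating again and using \eqref{LA},
\begin{equation}\label{LK}
\begin{split}
L_AK={}&\sum_{k,p}\Theta_k\Big(|u_{pk}-Au_pu_k|^2+|u_{k\ov{p}}|^2-2A\re(u_{k\ov{p}}u_pu_{\ov{k}})\Big)\\
&+\sum_{k,p}\Theta_k\big(u_{pk\ov{k}}u_{\ov{p}}+u_p\ov{u_{p\ov{k}k}}\big).
\end{split}
\end{equation}
By \eqref{mu}, for each $k$ we have $\sum_p|u_{k\ov{p}}|^2\geq\frac{3}{4}\mu_k^2-C$ and
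$$-2A\re\sum_pu_{k\ov{p}}u_pu_{\ov{k}}\geq-2A\mu_k|u_k|^2-A^2|u_k|^2-CK.$$
So the first sum in \eqref{LK} is at least $-2AE+\frac{3}{4}H-A^2P-C(1+K)\cF$.

For the second sum, differentiate \eqref{eq} once to get
$$\sum_k\Theta_ku_{k\ov{k}p}=f_p-\sum_i\frac{h_{i\ov{i}p}}{\lambda_i}=O(\cF).$$
Also $u_{pk\ov{k}}=u_{p\ov{k}k}+O(\sqrt{K})$, while $u_{p\ov{k}k}=u_{k\ov{k}p}+O(1+|\mu_k|)$ by \eqref{comm} and \eqref{mu}. Hence the second sum is at least
\[
-C\sqrt{K}\sum_k\Theta_k|\mu_k|-C(1+K)\cF\geq-\frac{1}{4}H-C(1+K)\cF.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremC2}]
Let $A\geq4$ and define
$$W=S+\frac{A}{2}K+N.$$
Add Lemma \ref{lemmaS} to $A/2$ times Lemma \ref{lemmaK}. The terms containing $E$ cancel, and $H$ has coefficient $A/4-1\geq0$. Since $L_AN=A^2NP$, we obtain
$$L_AW\geq A^2\Big(N-\frac{A}{2}-C\Big)P-(n-1)A^2K-C(\sigma+A+AK)\cF.$$
There is a uniform $C_1$ such that, whenever $N\geq A+C_1$, the coefficient of $P$ here is at least $N$ and
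\begin{equation}\label{Wlower}
W\geq\frac{\sigma}{n-1}+\frac{A}{2}K+A>0.
\end{equation}
For such $N$ we have $L_AW\geq NP-2nAW-C_2\cF W$, with $C_2$ uniform and independent of $A$ and $N$.

Now fix $A=\max\{4,(C_2+1)/c_0\}$, and set
$$B=3nA,\qquad \Lambda=B^{n-1}e^{\sup_M|f|},\qquad N=\max\{A+C_1,\,AB\Lambda\}.$$
By \eqref{Lu} and \eqref{LA}, at every point of $M$,
\begin{equation}\label{final}
e^{Au}L(e^{-Au}W)\geq NP+(\cF-B)W.
\end{equation}

Let $x_0$ be a maximum point of $e^{-Au}W$. The left side of \eqref{final} is nonpositive there, so at $x_0$
$$\cF\leq B\qquad\textrm{and}\qquad NP\leq BW.$$
The first inequality gives $\lambda_i\geq B^{-1}$ for all $i$. Since $\lambda_1\cdots\lambda_n=e^f$, it follows that $\lambda_i\leq\Lambda$ for all $i$. Thus $S\leq\sigma\leq n\Lambda$ and $\Theta_k\geq\Lambda^{-1}$. The second inequality then gives
$$AK\leq A\Lambda P\leq\frac{AB\Lambda}{N}W\leq W.$$
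Hence $W\leq n\Lambda+\frac{1}{2}W+N$ at $x_0$, that is, $W(x_0)\leq2(n\Lambda+N)$. So on all of $M$,
$$W\leq W(x_0)e^{A(u-u(x_0))}\leq2(n\Lambda+N)e^{A(u-\inf_Mu)}.$$
In view of \eqref{Wlower}, this proves the theorem.
\end{proof}

\section{Zero order estimate}\label{sectionzero}

We need a standard fact about linear equations. It will also give openness and uniqueness in Section \ref{sectionproof}.

\begin{lemma}\label{linear}
Let $D=a^{i\ov{j}}\de_i\de_{\ov{j}}$, where $a$ is a smooth positive definite Hermitian tensor on $M$. Let $\beta\geq0$ be smooth and not identically zero, and let $0<\alpha<1$. Then
$$\big(C^{2,\alpha}(M)/\mathbb{R}\big)\times\mathbb{R}\to C^\alpha(M),\qquad (v,c)\mapsto Dv-c\beta$$
is an isomorphism.
\end{lemma}

\begin{proof}
If $Dv=c\beta$ then $Dv$ does not change sign. By the strong maximum principle $v$ is constant, and so $c=0$. Thus the map is injective. The operator $D-1:C^{2,\alpha}(M)\to C^\alpha(M)$ is invertible by the maximum principle and Schauder theory, so its compact perturbation $D$ is Fredholm of index zero. Dividing by the constants and adding a factor $\mathbb{R}$ leaves the index equal to zero, and surjectivity follows.
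\end{proof}

\begin{theorem}\label{linfty}
There is a uniform constant $C$ such that
$$\sup_Mu-\inf_Mu\leq C\qquad\textrm{and}\qquad C^{-1}g\leq\ti{g}\leq Cg.$$
\end{theorem}

\begin{proof}
Let $v=u-\inf_Mu$, and let $x_1$ be a point where $v=0$. By Theorem \ref{theoremC2}, the function $e^{-Av/2}$ has uniformly bounded gradient. It equals $1$ at $x_1$, so there is a uniform $r>0$ such that $v\leq1$ on the ball of radius $2r$ about $x_1$.

Cover $M$ by finitely many open balls $U_1,\ldots,U_m$ of radius $r$, chosen independently of $u$. Lemma \ref{linear}, with $\beta$ supported in $U_j$, provides $\rho_j\in C^2(M)$ with $\Delta\rho_j=1$ on $M\setminus U_j$. These functions are also independent of $u$.

Pick $j$ with $x_1\in U_j$, so that $v\leq1$ on $U_j$. Since $\sigma>0$, we have $\Delta v>-C_0$ for $C_0=\sup_M\tr{g}{h}$. Therefore $\Delta(v+C_0\rho_j)>0$ on $M\setminus U_j$, and $v+C_0\rho_j$ attains its maximum in $U_j$. We conclude that
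$$\sup_Mv\leq1+C_0\max_{1\leq j\leq m}\osc_M\rho_j\leq C.$$
Theorem \ref{theoremC2} now gives $\ti{g}\leq Cg$, and then $\det\ti{g}=e^f\det g$ gives the lower bound for $\ti{g}$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{sectionproof}

The remaining steps are standard. We use the Evans-Krylov theorem in the following form (see \cite[Theorems 6.6 and 8.1]{CC}).

\begin{theorem}\label{ek}
Let $v$ be a smooth function on the unit ball $B_1\subset\mathbb{R}^d$ which solves
$$\inf_\nu\Big(\sum_{p,q}a_\nu^{pq}(x)\frac{\de^2v}{\de x^p\de x^q}+\phi_\nu(x)\Big)=0,$$
where $\nu$ ranges over any index set. Suppose that the symmetric matrices $(a_\nu^{pq})$ have eigenvalues in $[\kappa^{-1},\kappa]$, and that $\|a^{pq}_\nu\|_{C^1}$, $\|\phi_\nu\|_{C^1}$ and $\|v\|_{C^0}$ are at most $\kappa$. Then $\|v\|_{C^{2,\alpha}(B_{1/2})}\leq C$, where $\alpha\in(0,1)$ and $C$ depend only on $d$ and $\kappa$.
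\end{theorem}

\begin{proof}[Proof of Theorem \ref{mainthm}]
\emph{Higher order estimates.} Let $u$ solve \eqref{eq} with $\sup_Mu=0$. In the spirit of \cite{Wa, TWWY}, we view \eqref{eq} as a real uniformly elliptic equation. For a positive definite Hermitian matrix $Y$,
$$\log\det Y=\min_{Q>0}\big(\mathrm{tr}(QY)-\log\det Q-n\big),$$
and the minimum is attained at $Q=Y^{-1}$. Fix finitely many coordinate unit balls, each relatively compact in a chart, whose concentric half balls cover $M$. On each of them, Theorem \ref{linfty} shows that $\ti{g}^{-1}$ takes values in a set $\mathcal{Q}=\{C^{-1}I\leq Q\leq CI\}$ with $C$ uniform. Summing over repeated indices, we therefore have
$$\min_{Q\in\mathcal{Q}}\Big(\big(Q^{p\ov{q}}g_{p\ov{q}}\,g^{i\ov{j}}-Q^{i\ov{j}}\big)u_{i\ov{j}}+\phi_Q\Big)=0,$$
where $\phi_Q=Q^{i\ov{j}}h_{i\ov{j}}-\log\det Q-n-f-\log\det g$. With respect to $g$, each eigenvalue of the coefficient matrix is a sum of $n-1$ eigenvalues of $Q$. So these linear operators are uniformly elliptic, and Theorem \ref{ek} gives a uniform bound for $\|u\|_{C^{2,\alpha}(M)}$. Differentiating \eqref{eq} and applying the Schauder estimates, we bound each $C^k$ norm of $u$ in terms of $k$, $g$, $h$ and bounds for $f$ and its derivatives.

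\medskip
\noindent
\emph{Existence.} Write $\ti{g}[u]$ for the tensor defined in \eqref{eq}, and put
$$G=F+n\log(n-1)+\log\frac{\det g}{\det h}.$$
Let $\mathcal{I}$ be the set of $t\in[0,1]$ for which there are a smooth function $u_t$ and a constant $b_t$ with
\begin{equation}\label{family}
\ti{g}[u_t]>0,\qquad\log\frac{\det\ti{g}[u_t]}{\det h}-b_t=tG.
\end{equation}
We may always normalize $\sup_Mu_t=0$. The pair $(0,0)$ shows that $0\in\mathcal{I}$, and a solution at $t=1$ is a solution of \eqref{ma}.

The linearization of the equation in \eqref{family} with respect to $(u_t,b_t)$ is $(v,c)\mapsto Lv-c$, which is an isomorphism by Lemma \ref{linear}. Since $C^{2,\alpha}$ solutions are smooth by elliptic regularity, the implicit function theorem shows that $\mathcal{I}$ is open.

The eigenvalues of $(\Delta u_t)g_{i\ov{j}}-(u_t)_{i\ov{j}}$ are sums of $n-1$ eigenvalues of $(u_t)_{i\ov{j}}$. Hence $\ti{g}[u_t]\leq h$ at a maximum of $u_t$ and $\ti{g}[u_t]\geq h$ at a minimum, which gives $|b_t|\leq\sup_M|G|$. So $u_t$ solves \eqref{eq} with a right hand side that is bounded in every $C^k$, independently of $t$. By the estimates above, $u_t$ is bounded in every $C^k$ and $\ti{g}[u_t]\geq C^{-1}g$. The Arzel\`a-Ascoli theorem shows that $\mathcal{I}$ is closed, and so $1\in\mathcal{I}$.

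\medskip
\noindent
\emph{Uniqueness.} Let $(u,b)$ and $(u',b')$ be two solutions. For $s\in[0,1]$ the tensor $\ti{g}_s=\ti{g}[su+(1-s)u']=s\ti{g}[u]+(1-s)\ti{g}[u']$ is positive definite. Let $L^{(s)}$ be the operator $L$ formed with $\ti{g}_s$, and let $D=\int_0^1L^{(s)}ds$. Then
$$b-b'=\int_0^1\frac{d}{ds}\log\det\ti{g}_s\,ds=D(u-u').$$
By Lemma \ref{linear} with $\beta=1$, we have $b=b'$ and $u-u'$ is constant. Both functions have supremum zero, so $u=u'$.
\end{proof}

\end{document}
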